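# Optimal Borel summation by factorial series

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the worst-case order of the error made by truncating the factorial series of a Borel sum, and we prove remainder inequalities with best possible constants. This gains a full power of the truncation order over the bound of Delabaere and Rasoamanana. No method using the same coefficients has a better order, and for real arguments a modified factorial sum has the least possible error. For fractional power series we obtain the optimal order as well, and we remove the assumption that the Borel transform can be continued on every sheet.

**Keywords.** Borel summation, factorial series, best constants, optimal recovery.

## 1. Introduction

A Borel sum can be written as a convergent factorial series when its Borel transform is holomorphic and of exponential growth in a half-strip. This goes back to Watson [14], Nevanlinna [9] and Nörlund [10]; see [15] for a modern account. Other effective methods use conformal maps [1], which Costin and Dunne [3] proved optimal for reconstructing the Borel transform at a point. The dyadic expansions of [2] converge geometrically, but require a Borel transform defined in a cut plane.

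Delabaere and Rasoamanana [4] made the factorial method effective. For a Borel transform bounded by $Ae^{B|\zeta|}$ on a domain $\Delta_\lambda$ recalled below, they bounded the remainder after $n$ terms by a quantity of order $n^{1-\lambda(\Re z-B)}$. They observed that this does not even tend to zero on the whole half-plane of convergence. They also introduced a factorial series for fractional powers. That series comes without a remainder bound, and their convergence theorem needs a hypothesis on every sheet. More recently Nemes [8, Theorem 1.3] obtained, for WKB solutions, a bound of order $n^{1-\lambda\Re z}$ when $\lambda B<1<\lambda\Re z$. These are the best bounds we know of.

We show that the true order is
$$n^{-\lambda(\Re z-B)}$$
on the whole half-plane $\Re z>B$, and we find best constants. We then compare factorial series with all other methods, and we treat fractional powers under a hypothesis on one sheet only.

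Section 2 recalls the result of [4] and the inequalities of Fejér, Landau and Szász on which our constants rest. Section 3 gives the sharp remainder bounds, Theorems 3.1 and 3.2. Section 4 finds the best method based on finitely many coefficients, Theorem 4.1. Section 5 deals with fractional powers, in Theorems 5.1 and 5.2, and returns to the two examples of [4].

Our results have some limits. At a fixed point $z$, we compute the worst error of the ordinary partial sums exactly only when $z$ is real and $\lambda B\ge2$. In the other cases we obtain its order, and constants that are best uniformly in $z$. The least error over all methods is computed exactly only for real $z$. We do not study numerical stability.

## 2. Classical results

**Notation 2.1.**

- $\mathbb D$ is the unit disc, $(a)_n=a(a+1)\cdots(a+n-1)$, and $\operatorname{Be}(p,q)=\Gamma(p)\Gamma(q)/\Gamma(p+q)$. Recall that $\operatorname{Be}(p,q)\sim\Gamma(q)p^{-q}$ as $p\to+\infty$.
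- $\Delta$ is the image of $\mathbb D$ under $w\mapsto\xi=-\log(1-w)$. It is the convex domain $\{X+iY: |Y|<\pi/2,\ X>-\ln(2\cos Y)\}$. Its points lie at distance less than $\pi/2$ from $\mathbb R^+$. We put $\Delta_\lambda=\lambda\Delta$.
- $A,B,\lambda$ are positive, and $\Re z>B$ unless otherwise stated. We write
$$\zeta=\lambda\xi,\qquad \beta=\lambda B,\qquad Z=\lambda z,\qquad x=\Re Z,\qquad \sigma=Z-\beta .$$
- The symbol $\asymp$ means that the ratio of the two sides stays between positive constants. In $O$ and $\asymp$ the parameters, including $z$, are fixed.

### 2.1. Summation by factorial series

Let $f=\sum_{j\ge0}a_jz^{-j}$ have Borel transform $\tilde f(\zeta)=\sum_{j\ge1}a_j\zeta^{j-1}/(j-1)!$, holomorphic on $\Delta_\lambda$. We consider two classes:
$$\mathcal F(A)=\{f:|\tilde f|\le Ae^{B|\zeta|}\text{ on }\Delta_\lambda\},\qquad \mathcal G(A)=\{f:|\tilde f|\le Ae^{B\Re\zeta}\text{ on }\Delta_\lambda\}.$$
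The first is the class of [4]. The second form of the bound is the one used in [8].

Put $g(w)=\tilde f(\zeta)=\sum_{j\ge0} b_jw^j$. Then $b_j$ is a linear combination of $a_1,\dots,a_{j+1}$, and $f\in\mathcal G(A)$ means that $|g(w)|\le A|1-w|^{-\beta}$ on $\mathbb D$. The Borel sum is
$$\mathrm s_0f(z)=a_0+\int_0^\infty\tilde f(\zeta)e^{-z\zeta}\,d\zeta=a_0+\lambda\int_0^1g(t)(1-t)^{Z-1}dt .$$
The remainder of the factorial series after $n\ge1$ terms is
$$R_n(f,z)=\mathrm s_0f(z)-a_0-\lambda\sum_{j<n}b_j\operatorname{Be}(j+1,Z).$$

**Theorem 2.1** ([4, Théorème 3.1], with $n=N+1$). *For $f\in\mathcal F(A)$ the factorial series converges absolutely when $\Re z>\max(B,1/\lambda)$. For $\Re z>B$,*
$$|R_n(f,z)|\le A\,\frac{(n+\beta)^{n+\beta}}{\beta^\beta n^n}\;\frac{n!}{|(Z)_n|\,(\Re z-B)}.\tag{1}$$

The two classes differ only by a constant.

**Lemma 2.1.** *On $\Delta$ we have $|\xi|\le\Re\xi+2\ln2$. Hence $\mathcal G(A)\subset\mathcal F(A)\subset\mathcal G(4^\beta A)$.*

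*Proof.* We have $X+\ln2>-\ln\cos Y\ge Y^2/2$. Therefore $(X+2\ln2)^2-X^2=4\ln2\,(X+\ln2)\ge Y^2$. ∎

### 2.2. Coefficients of bounded functions

Define
$$L_n(\beta)=\sum_{k=0}^n\Big(\frac{(\beta/2)_k}{k!}\Big)^2\quad(0<\beta\le2),\qquad L_n(\beta)=\frac{(\beta)_n}{n!}\quad(\beta\ge2),$$
and
$$c_\beta=\begin{cases}\dfrac{\Gamma(1-\beta)}{\Gamma(1-\beta/2)^2}\,\max\Big(1,\dfrac{2^{\beta-1}}{\sin(\pi\beta/2)}\Big)&0<\beta<1,\\[2ex] \Gamma(\beta-1)/\Gamma(\beta/2)^2&1<\beta\le2,\\[1ex] 1&\beta\ge2.\end{cases}$$
The next lemma is the coefficient inequality of Fejér [5], Landau [7] and Szász [13], in the form we need.

**Lemma 2.2.** *The maximum of $|b_n|$ over all holomorphic $g$ with $|g|\le|1-w|^{-\beta}$ on $\mathbb D$ is $L_n(\beta)$. If $\beta>1$, then $L_n(\beta)\le c_\beta(\beta)_n/n!$, and the two sides are equivalent as $n\to\infty$.*

*Proof.* Write $g=(1-w)^{-\beta}h$ with $|h|\le1$.

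If $\beta=2$, then $b_n/(n+1)$ is a Fejér mean of $h$, so $|b_n|\le n+1$. Multiplying by $(1-w)^{2-\beta}$, whose coefficients are nonnegative, gives the bound for $\beta>2$. In both cases $h=1$ gives equality.

If $\beta<2$, let $P=\sum_{k\le n}(\beta/2)_kw^k/k!$. Then $b_n$ is the coefficient of $w^n$ in $hP^2$, so $|b_n|\le\|P\|_{H^2}^2=L_n(\beta)$. The coefficients of $P$ are positive and strictly decreasing, so $P$ has no zero in $\overline{\mathbb D}$ by the Eneström–Kakeya theorem. Equality holds for $h=w^nP(1/w)/P(w)$.

Finally, for $1<\beta<2$, Euler's transformation gives
$$\sum_nL_n(\beta)w^n=(1-w)^{-\beta}\,{}_2F_1(1-\tfrac\beta2,1-\tfrac\beta2;1;w).$$
The last factor has nonnegative coefficients with sum $c_\beta$. Since $(\beta)_n/n!$ increases and its consecutive ratios tend to $1$, the last assertion follows. ∎

## 3. Effective Borel summation

### 3.1. Three estimates of the remainder

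In this subsection $g$ is holomorphic and $|g|\le|1-w|^{-\beta}$ on $\mathbb D$. For $n\ge0$ and $0<\alpha\le1$ put
$$g_n(t)=\sum_{j\ge n}b_jt^j,\qquad \rho_n^\alpha(g)=\int_0^1g_n(t)\,t^{\alpha-1}(1-t)^{Z-1}dt .$$
The remainder $R_n$ corresponds to $\lambda\rho_n^1$. Other values of $\alpha$ will serve in Section 5.

We start, as in [4], by integrating by parts. For $0\le t<1$ the function $w\mapsto(1-t)^\beta g(t+(1-t)w)$ satisfies the same bound as $g$. Lemma 2.2 gives
$$|g^{(j)}(t)|\le j!\,L_j(\beta)(1-t)^{-\beta-j}.$$
The boundary terms at $t=1$ therefore vanish, and
$$\rho_n^1(g)=\frac1{(Z)_n}\int_0^1g^{(n)}(t)(1-t)^{Z+n-1}dt,\qquad|\rho_n^1(g)|\le\frac{n!\,L_n(\beta)}{|(Z)_n|\,(x-\beta)}.\tag{2}$$
For $g=(1-w)^{-\beta}$ the identity in (2) gives Waring's formula
$$\rho_n^1\big((1-w)^{-\beta}\big)=\frac{(\beta)_n}{(Z)_n\,(Z-\beta)}.\tag{3}$$

Estimate (2) has order $n^{\beta-x}$ only when $\beta>1$. When $\beta<1$, the function $g$ belongs to the Hardy space $H^1$, and Cauchy's formula on the unit circle gives
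$$g_n(t)=\frac{t^n}{2\pi}\int_{-\pi}^\pi\frac{g(e^{i\theta})e^{-in\theta}}{1-te^{-i\theta}}\,d\theta.\tag{4}$$
Hence $|g_n(t)|\le t^n(1-t)^{-\beta}J(t)$, where
$$J(t)=\frac{(1-t)^\beta}{2\pi}\int_{-\pi}^\pi\frac{d\theta}{|1-e^{i\theta}|^\beta\,|1-te^{i\theta}|}.$$

**Lemma 3.1.** *For $0<\beta<1$ we have $\sup_{0<t<1}J(t)=c_\beta$. Consequently*
$$|\rho_n^1(g)|\le c_\beta\operatorname{Be}(n+1,x-\beta).\tag{5}$$

*Proof.* Take $\cos^2(\theta/2)$ as the variable of integration. Euler's integral for ${}_2F_1$ gives
$$J(t)=J(0)\frac{(1-t)^\beta}{1+t}\,{}_2F_1\Big(\frac12,\frac12;1-\frac\beta2;\frac{4t}{(1+t)^2}\Big),\qquad J(0)=\frac{\Gamma(1-\beta)}{\Gamma(1-\beta/2)^2}.$$
Put $a=(1-\beta)/2$, $\varepsilon=(1-t)/(1+t)$ and $Y(\varepsilon)={}_2F_1(a,a;a+\frac12;1-\varepsilon^2)$. By Euler's transformation,
$$J=J(0)\Big(\frac{1+\varepsilon}2\Big)^{2a}Y(\varepsilon).$$
Gauss's formula gives $J(1^-)=J(0)\,2^{\beta-1}/\sin(\pi\beta/2)$. It remains to exclude an interior maximum.

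In the variable $\varepsilon$ the hypergeometric equation reads
$$(1-\varepsilon^2)Y''+\frac{2a-(4a+1)\varepsilon^2}{\varepsilon}\,Y'-4a^2Y=0 .$$
Let $y=\frac{d}{d\varepsilon}\ln J=\frac{2a}{1+\varepsilon}+\frac{Y'}Y$. At a zero of $y$, substituting $Y'/Y=-2a/(1+\varepsilon)$ gives
$$\varepsilon(1+\varepsilon)(1-\varepsilon^2)\,y'=2a(2a-\varepsilon).$$
Also $y(1)=a(1-2a)/(1+2a)>0$. A largest zero of $y$ in $(2a,1)$ would have $y'<0$, which is impossible. So $y>0$ on $(2a,1]$. Every zero of $y$ in $(0,2a)$ is a strict minimum of $J$. Thus $J$ has no interior local maximum. ∎

The third estimate holds for every $\beta>0$.

**Lemma 3.2.** *We have*
$$|\rho_n^\alpha(g)|\le c_{\beta+1}\frac{(\beta+1)_n}{n!}\,|\operatorname{Be}(n+\alpha,Z)|\Big(1+\frac{|Z|}{x-\beta}\Big).\tag{6}$$
*For real $Z$, this remains true with $|g_n|$ in place of $g_n$ in the integral.*

*If moreover $|g|\le(1+|\xi|)^{-\delta}|1-w|^{-\beta}$ with $\delta>0$, then $\rho_n^\alpha(g)=O(n^{\beta-x}(\ln n)^{-\delta})$, uniformly in $g$.*

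*Proof.* Let $S_j=b_0+\dots+b_j$ and $S_{-1}=0$. The $S_j$ are the coefficients of $g/(1-w)$, so Lemma 2.2 gives $|S_j|\le c_{\beta+1}(\beta+1)_j/j!$. Summation by parts gives
$$g_n(t)=(1-t)\sum_{j\ge n}S_jt^j-S_{n-1}t^n.$$
Since $x>\beta$, we may integrate term by term:
$$\rho_n^\alpha(g)=\sum_{j\ge n}S_j\operatorname{Be}(j+\alpha,Z+1)-S_{n-1}\operatorname{Be}(n+\alpha,Z).\tag{7}$$
Put $u_j=\frac{(\beta+1)_j}{j!}|\operatorname{Be}(j+\alpha,Z+1)|$. Because $\alpha\le1$,
$$\frac{u_{j+1}}{u_j}=\frac{j+1+\beta}{j+1}\cdot\frac{j+\alpha}{|j+\alpha+Z+1|}\le\frac{j+\alpha+\beta}{j+\alpha+x+1}.$$
The identity $\sum_{p\ge0}(a)_p/(c)_p=(c-1)/(c-a-1)$ then yields
$$\sum_{j\ge n}u_j\le u_n\,\frac{n+\alpha+x}{x-\beta}\le\frac{(\beta+1)_n}{n!}\,|\operatorname{Be}(n+\alpha,Z)|\,\frac{|Z|}{x-\beta}.$$
The last term of (7) supplies the $1$ in (6). For real $Z$ we have in fact bounded the integral of $|g_n|$.

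For the last assertion, apply Cauchy's formula to $g/(1-w)$ on the circle $w=(1-1/j)e^{i\theta}$. There $|1-w|\asymp1/j+|\theta|$. On the arc $|\theta|\le j^{-1/2}$ we have $1+|\xi|\asymp\ln j$, so this arc contributes $O(j^\beta(\ln j)^{-\delta})$ to $S_j$. The rest contributes $O(j^{\beta/2})$. Insert these bounds in (7). ∎

### 3.2. The optimal bound

**Theorem 3.1.** *Let $f\in\mathcal G(A)$, $n\ge1$ and $\Re z>B$.*

*(a) We have*
$$|R_n(f,z)|\le A\,L_n(\beta)\,\frac{n!}{|(Z)_n|\,(\Re z-B)}.$$
*For every $n$ and $\beta$, no smaller constant than $L_n(\beta)$ is valid for all $z$. For $\beta\ge2$ and every real $z>B$,*
$$\max_{f\in\mathcal G(A)}|R_n(f,z)|=\frac{A\,(\lambda B)_n}{(\lambda z)_n\,(z-B)}.$$

*(b) We have*
$$|R_n(f,z)|\le\begin{cases}A\,c_\beta\,\dfrac{(\beta)_n}{|(Z)_n|\,(\Re z-B)}&\text{if }\beta>1,\\[2ex] \lambda A\,c_\beta\operatorname{Be}(n+1,x-\beta)&\text{if }\beta<1.\end{cases}$$
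*In both cases $c_\beta$ is the smallest constant valid for all $n$ and $z$.*

*(c) For every $\beta>0$,*
$$|R_n(f,z)|\le\lambda A\,c_{\beta+1}\,\frac{(\beta+1)_n}{|(Z)_{n+1}|}\Big(1+\frac{|z|}{\Re z-B}\Big).$$

*Proof.* The inequalities are (2), (5) and (6), together with Lemma 2.2. To prove sharpness we take $A=\lambda=1$.

For $\beta\ge2$ and real $z$, formula (3) gives equality in (a). For any $\beta$, take $g$ with $|b_n|=L_n(\beta)$. Applying (2) with $n+1$ in place of $n$ gives
$$R_n=b_n\,n!\,z^{-n-1}+O(z^{-n-2})\qquad(z\to+\infty).$$
So $L_n(\beta)$ cannot be lowered. Letting $n\to\infty$ and using Lemma 2.2 proves that (b) is sharp for $\beta>1$.

Let $\beta<1$, fix $t\in(0,1)$, and choose $z$ so that $\sigma=n(1-t)/t$. As $n\to\infty$, the probability measures
$$d\nu_n(s)=s^n(1-s)^{\sigma-1}ds/\operatorname{Be}(n+1,\sigma)$$
concentrate at $t$. Let $p$ be a trigonometric polynomial with $|p|\le1$ on the circle. For $n\ge\deg p$ the function $g=w^np(w)(1-w)^{-\beta}$ is admissible. By (4),
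$$\frac{R_n}{\operatorname{Be}(n+1,\sigma)}=\int I_p\,d\nu_n,\qquad I_p(s)=\frac{(1-s)^\beta}{2\pi}\int_{-\pi}^\pi\frac{p(e^{i\theta})\,d\theta}{(1-e^{i\theta})^\beta(1-se^{-i\theta})}.$$
The function $I_p$ is bounded and continuous on $[0,1)$, so this ratio tends to $I_p(t)$. The supremum of $|I_p(t)|$ over $p$ is the $L^1$ norm of the kernel, which is $J(t)$. Lemma 3.1 finishes the proof. ∎

**Remark 3.1.** For $\beta\ge2$ the worst case is the series of $A/(z-B)$. This threshold is exact. For $\beta<2$ and $n\ge1$, the Cauchy–Schwarz inequality gives $(\beta)_n/n!<L_n(\beta)$, so this series is not extremal for large $z$.

We now return to the exact hypothesis of [4].

**Theorem 3.2.** *The inequalities of Theorem 3.1 hold on $\mathcal F(A)$ with $4^\beta A$ in place of $A$. For every $z$ with $\Re z>B$,*
$$\sup_{\mathcal F(A)}|R_n|=\Big(1+O\big(\tfrac1{\ln n}\big)\Big)\sup_{\mathcal G(A)}|R_n|\asymp n^{-\lambda(\Re z-B)}.$$
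*In particular, for $\lambda B\ge2$ and real $z$,*
$$\sup_{\mathcal F(A)}|R_n|\sim\frac{A\,\Gamma(\lambda z)}{\Gamma(\lambda B)\,(z-B)}\,n^{-\lambda(z-B)}.$$
*The factorial series converges to $\mathrm s_0f$ for $\Re z>B$. It converges absolutely for $\Re z>\max(B,1/(2\lambda))$. Neither abscissa can be lowered.*

*Proof.* The first assertion is Lemma 2.1. The order $n^{\beta-x}$ follows from Theorem 3.1(c) and (3), and it implies convergence.

To compare the two suprema, note that on $\Delta$ the quantity $|\xi|-\Re\xi$ is bounded, and is $O(1/\Re\xi)$ at infinity. Hence there is an absolute constant $c$ with
$$|\xi|-\Re\xi\le c\,\Re\frac1{\xi+2}\qquad\text{on }\Delta.$$
Put $q=\exp(-\beta c/(\xi+2))$ and write $g=gq+g(1-q)$, where $f\in\mathcal F(A)$. Then
$$|gq|\le A|1-w|^{-\beta},\qquad|g(1-q)|\le CA\,(1+|\xi|)^{-1}|1-w|^{-\beta},$$
with $C$ depending only on $\beta$. The first term comes from $\mathcal G(A)$. By Lemma 3.2 the second has remainder $O(n^{\beta-x}/\ln n)$.

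For absolute convergence, let $\gamma>\max(\beta,\frac12)$. Parseval's identity on $|w|=1-1/K$ gives $\sum_{j<2K}|b_j|^2=O(K^{2\gamma-1})$. By Cauchy–Schwarz, $\sum_{K\le j<2K}|b_j|=O(K^\gamma)$. Thus $\sum|b_j|j^{-x}$ converges when $x>\gamma$.

The $n$-th partial sum for $f=A/(z-B)$ is $\frac A{z-B}\big(1-(\beta)_n/(Z)_n\big)$, which is unbounded when $0<\Re z<B$. Finally, let $P_k$ be the Rudin–Shapiro polynomial of degree $2^k-1$. Its coefficients are $\pm1$, and $|P_k|\le2^{(k+1)/2}$ on $\mathbb D$ [12]. The function
$$g=\sum_{k\ge1}k^{-2}\,2^{-k/2}\,w^{2^k}P_k(w)$$
is bounded, so a multiple of it comes from $\mathcal G(A)$. For this function $\sum|b_j|j^{-x}=\infty$ whenever $x<\frac12$. ∎

The relation between ordinary convergence and the growth of the sums $S_j$ is classical [6, 10]. The new content here is the size of the remainder.

### 3.3. A comparison

Theorem 3.1(a) has the same form as (1), with $L_n(\beta)$ replacing $(n+\beta)^{n+\beta}/(\beta^\beta n^n)$. For $\beta\ge2$ the ratio of the new constant to the old is asymptotic to $\beta^\beta e^{-\beta}/(\Gamma(\beta)\,n)$.

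For $B=\lambda=1$, the values used in [4, §3.1], and $n=31$, the old constant is about $85.6$. The new one is about $2.17$ on $\mathcal G(A)$, and $8.67$ on $\mathcal F(A)$. For small $n$ and large $\beta$, the factor $4^\beta$ can make (1) preferable on $\mathcal F(A)$.

In the range $\beta<1<x$ of [8], the order $n^{1-x}$ is replaced by $n^{\beta-x}$.

## 4. Optimal summation from finitely many coefficients

The first $n$ terms of the factorial series use $a_0,\dots,a_n$. For a class $\mathcal K$, the least error obtainable from these data is
$$E_n(\mathcal K,z)=\inf_T\ \sup_{f\in\mathcal K}|\mathrm s_0f(z)-T(a_0,\dots,a_n)|.$$
Here $T$ is any function, linear or not, and it may depend on $z$ and $\mathcal K$.

We shall use the following standard observation. If $\pm f\in\mathcal K$ and $a_0=\dots=a_n=0$, then no method distinguishes $f$ from $-f$. Therefore
$$E_n(\mathcal K,z)\ge|\mathrm s_0f(z)|.\tag{8}$$

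Write $h(w)=(1-w)^\beta g(w)=\sum h_jw^j$, and define the *reflected factorial sum*
$$T_nf(z)=a_0+\lambda\sum_{j<n}h_j\big[\operatorname{Be}(j+1,\sigma)-\operatorname{Be}(2n-j+1,\sigma)\big].$$
It depends only on $a_0,\dots,a_n$. It is obtained by integrating the classical formula for optimal recovery of a bounded function from its Taylor coefficients, whose weights are $1-t^{2(n-j)}$; see [11].

**Theorem 4.1.** *Let $n\ge1$ and $\tau=\Re\sigma>0$. Then*
$$\lambda A\,|\operatorname{Be}(n+1,\sigma)|\le E_n(\mathcal G(A),z)\le\sup_{\mathcal G(A)}|\mathrm s_0f-T_nf|\le\frac{|\sigma(\sigma+1)|}{\tau(\tau+1)}\,\lambda A\,|\operatorname{Be}(n+1,\sigma)|.$$
*For real $z$, the method $T_n$ is therefore exactly optimal, and*
$$E_n(\mathcal G(A),z)=\lambda A\operatorname{Be}\big(n+1,\lambda(z-B)\big).$$
*For real $z$ it is also asymptotically optimal on $\mathcal F(A)$, and $E_n(\mathcal F(A),z)\sim\lambda A\,\Gamma(\sigma)\,n^{-\sigma}$.*

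*Proof.* The lower bound is (8) with $h=Aw^n$.

For the upper bound, note that
$$h(t)-\sum_{j<n}h_j(t^j-t^{2n-j})=t^nH(t),\qquad H(t)=\sum_{j\ge0}h_jt^{|j-n|}.$$
Thus $H(t)$ is the Poisson integral at $t$ of the boundary function $w^{-n}h$, and
$$\mathrm s_0f-T_nf=\lambda\int_0^1H(t)\,t^n(1-t)^{\sigma-1}dt.\tag{9}$$
The Fejér means $\Phi_k=\sum_j\big(1-\frac{|j-n|}{k+1}\big)_+h_j$ of this boundary function satisfy $|\Phi_k|\le A$. Moreover $H(t)=(1-t)^2\sum_k(k+1)\Phi_kt^k$. Hence
$$|\mathrm s_0f-T_nf|\le\lambda A\sum_{k\ge0}(k+1)\,|\operatorname{Be}(n+k+1,\sigma+2)|.$$
We have
$$|\operatorname{Be}(n+k+1,\sigma+2)|\le\operatorname{Be}(n+k+1,\tau+2)\prod_{i=2}^n\frac{\tau+i}{|\sigma+i|}$$
and $\sum_k(k+1)\operatorname{Be}(n+k+1,\tau+2)=\operatorname{Be}(n+1,\tau)$. The stated upper bound follows.

Now let $f\in\mathcal F(A)$. Then $|h|\le Ae^{\beta(|\xi|-\Re\xi)}$. On the circle this majorant is bounded and tends to $A$ as $w\to1$. Its Poisson integral therefore tends to $A$ as $t\to1$. For real $\sigma$, the normalized weight in (9) concentrates at $t=1$ as $n\to\infty$. The error is thus at most $(1+o(1))\lambda A\operatorname{Be}(n+1,\sigma)$, uniformly in $f$. The lower bound follows from $\mathcal G(A)\subset\mathcal F(A)$. ∎

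By Theorem 3.2, the ordinary factorial series already has the optimal order. Enlarging $\Delta_\lambda$ to a full strip does not help.

**Proposition 4.1.** *Let $\lambda=2r/\pi$. Let $\mathcal K$ be the class of series for which $\tilde f$ is holomorphic and $|\tilde f|\le Ae^{B|\zeta|}$ on the strip $|\Im\zeta|<r$. Then*
$$E_n(\mathcal K,z)\asymp n^{-\frac{2r}\pi(\Re z-B)}.$$

*Proof.* The strip contains $\Delta_\lambda$, so Theorem 3.2 gives the upper bound. For the lower bound apply (8) to $\tilde f=Ae^{B\zeta}\tanh^n(\zeta/2\lambda)$, which comes from $\mathcal K$. Putting $y=e^{-\zeta/\lambda}$ and using dominated convergence,
$$\mathrm s_0f(z)=\lambda A\int_0^1\Big(\frac{1-y}{1+y}\Big)^ny^{\sigma-1}dy\sim\lambda A\,\Gamma(\sigma)(2n)^{-\sigma}.\qquad∎$$

Nevanlinna's half-strip $\{\operatorname{dist}(\zeta,\mathbb R^+)<r\}$ lies between $\Delta_\lambda$ and the strip, so the same order is optimal for it.

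## 5. Borel summation of fractional power series

Let $f=\sum_{p\ge0}a_pz^{-p/m}$. Its Borel transform is $\tilde f(\zeta)=u^{1-m}F(u)$, where
$$u=\zeta^{1/m},\qquad F(u)=\sum_{p\ge1}\frac{a_p\,u^{p-1}}{\Gamma(p/m)}.$$
For $v\in\mathbb D$ put $w=v^m$ and
$$u=u_\lambda(v)=\lambda^{1/m}\,v\,\Big(\frac{-\log(1-w)}{w}\Big)^{1/m}.$$
The bracket has positive real part, and we take its principal root. Then $u^m=\lambda\xi$ with $\xi=-\log(1-w)$. Since $|w/\xi|=\big|\int_0^1e^{-t\xi}dt\big|\le1/\ln2$, the quotient $v/u$ is bounded. Define
$$G_\lambda(v)=(v/u)^{m-1}F(u)=\sum_{p\ge1}d_p\,v^{p-1}.$$
A change of variable gives
$$\mathrm s_0f(z)=a_0+\lambda m\int_0^1G_\lambda(v)(1-v^m)^{Z-1}dv.\tag{10}$$
Termwise integration produces the generalized factorial series of [4], namely $a_0+\lambda\sum_pd_p\operatorname{Be}(p/m,Z)$.

### 5.1. The remainder of the generalized factorial series

The hypothesis of [4, Théorème 5.1] is that $F$ is holomorphic on $\{u:u^m\in\Delta_\lambda\}$, with $|F(u)|\le Ae^{B|u|^m}$ there. Call this class $\mathcal F_m(A)$. Put
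$$A'=4^\beta(\lambda\ln2)^{1/m-1}A,\qquad j(p)=\lfloor(p-1)/m\rfloor.$$

**Theorem 5.1.** *For $f\in\mathcal F_m(A)$, $N\ge0$ and $\Re z>B$,*
$$\Big|\mathrm s_0f(z)-a_0-\lambda\sum_{p=1}^Nd_p\operatorname{Be}(\tfrac pm,Z)\Big|\le\lambda A'c_{\beta+1}\Big(1+\frac{|z|}{\Re z-B}\Big)\sum_{p=N+1}^{N+m}\frac{(\beta+1)_{j(p)}}{j(p)!}\,\big|\operatorname{Be}(\tfrac pm,Z)\big|.$$
*The supremum of the left side over $\mathcal F_m(A)$, and the least error $E_N(\mathcal F_m(A),z)$ over all methods, are both*
$$\asymp N^{-\lambda(\Re z-B)}(\ln N)^{\frac1m-1}.$$
*The series converges absolutely for $\Re z>\max(B,1/(2\lambda))$.*

*Proof.* By Lemma 2.1, $|G_\lambda|\le A'|1-w|^{-\beta}$. Write $G_\lambda(v)=\sum_{l=1}^mv^{l-1}\phi_l(w)$. Each summand is an average, with unimodular weights, of the rotations of $G_\lambda$ by $m$-th roots of unity. It therefore obeys the same bound. The maximum principle then gives $|(1-w)^\beta\phi_l(w)|\le A'$.

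By (10) the remainder equals $\lambda\sum_l\rho_{n_l}^{l/m}(\phi_l)$, where $l+mn_l$ is the first integer above $N$ congruent to $l$ modulo $m$. The inequality follows from (6). Absolute convergence follows by applying the argument of Theorem 3.2 to each $\phi_l$.

Since $|w/\xi|\le C/(1+|\xi|)$, we also have
$$|G_\lambda|\le C(1+|\xi|)^{1/m-1}|1-w|^{-\beta}.$$
The same bound holds for each $\phi_l$ with another constant: divide by $v^{l-1}$ when $|w|\ge\frac12$, and use the previous bound otherwise. The last part of Lemma 3.2 gives the stated upper order.

For the lower order, apply (8) to $F=Ae^{B\zeta}(1-e^{-\xi})^n$ with $n=\lceil N/m\rceil$. Putting $y=ne^{-\xi}$, its Borel sum is
$$A\lambda^{1/m}n^{-\sigma}\int_0^n\Big(\ln\frac ny\Big)^{\frac1m-1}\Big(1-\frac yn\Big)^ny^{\sigma-1}dy\sim A\lambda^{1/m}\,\Gamma(\sigma)\,n^{-\sigma}(\ln n)^{\frac1m-1}.$$
Here dominated convergence applies on $y\le\sqrt n$. The remaining part of the integral is $O(n^{\Re\sigma}e^{-\sqrt n/2})$. ∎

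### 5.2. Summation from a single sheet

The Borel integral involves only one sheet. Yet a singularity on another sheet can make the generalized series diverge [4, §5.3]. Also, a singularity near the origin forces $\lambda$ to be small, even when $m=1$. We remove both restrictions by assuming only the following.

**(H)** *The function $F$ is holomorphic on an open set $U$ containing $[0,+\infty)$ and the principal $m$-th roots of the points of*
$$\Sigma=\{\Re\zeta>T,\ |\Im\zeta|<r\},$$
*for some $T,r>0$. Moreover $|\tilde f|\le Ae^{B|\zeta|}$ on $\Sigma$.*

We take $m\ge2$. This loses nothing, since a series in $z^{-1}$ is also a series in $z^{-1/2}$.

Let $\lambda=2r/\pi$, let $k$ be a positive integer, and put $\Lambda=k\lambda$. Make the Euler-type substitution $\eta=1-(1-v)^k$, and write
$$g(\eta)=G_\Lambda\big(1-(1-\eta)^{1/k}\big)=\sum_{j\ge0}e_j\eta^j.$$
Define $d_{p,N}$ by
$$\sum_{j<N}e_j\big(1-(1-v)^k\big)^j=\sum_{p=1}^{kN}d_{p,N}\,v^{p-1},$$
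and set
$$Q_Nf(z)=a_0+\Lambda\sum_{p=1}^{kN}d_{p,N}\operatorname{Be}(p/m,\Lambda z).$$
This sum depends only on $a_0,\dots,a_N$. Its terms with $p\le N$ are those of the generalized factorial series with parameter $\Lambda$. The other terms form a correction.

**Theorem 5.2.** *Assume (H). There is $k_0$, depending only on $m,r,T,U$, such that for every $k\ge k_0$ and every $z$ with $\Re z>B$,*
$$\mathrm s_0f(z)-Q_Nf(z)=O\big(N^{-\frac{2r}\pi(\Re z-B)}\big).$$
*The constant depends on $f$ only through $A$ and a bound for $F$ on a compact subset of $U$. No method based on $a_0,\dots,a_N$ has a better worst-case order, even on the class of Proposition 4.1.*

The proof uses two lemmas.

**Lemma 5.1.** *If $g$ is holomorphic and $|g(\eta)|\le M|1-\eta|^{-\beta}$ on $\mathbb D$, then*
$$|\mathrm s_0f(z)-Q_Nf(z)|\le\lambda M\max(m,m^{kx})\,c_{\beta+1}\frac{(\beta+1)_N}{(x)_{N+1}}\Big(1+\frac x{x-\beta}\Big).$$

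*Proof.* Apply (10) with $\Lambda$ in place of $\lambda$. The error is at most
$$\Lambda m\int_0^1|g_N(\eta)|\,(1-v^m)^{kx-1}dv.$$
We have $1\le(1-v^m)/(1-v)\le m$ and $k(1-v)^{kx-1}dv=(1-\eta)^{x-1}d\eta$. Now apply Lemma 3.2 with $\alpha=1$ at the real point $x$. ∎

In the rest of the proof we parametrize the $\eta$-disc by $\eta=1-e^{-\xi}$, with $\xi\in\Delta$. Then $v=1-e^{-\xi/k}$. We have $|v|<1$, because $1-(1-\eta)^{1/k}$ has nonnegative coefficients with sum $1$ and vanishes at $0$. The Borel variable is now
$$\zeta=u_\Lambda(v)^m=k\lambda\,\Theta(\xi/k),\qquad\Theta(t)=-\log\big(1-(1-e^{-t})^m\big).$$

**Lemma 5.2.** *For all sufficiently large $k$, depending on $m$, we have $|\Theta'(\xi/k)|\le1$ on $\Delta$.*

*Proof.* We compute
$$\Theta'=\frac{m\,v^{m-1}}{1+v+\dots+v^{m-1}}.$$
Since $m\ge2$, there is $\epsilon\in(0,\frac12)$ such that $|\Theta'|\le1$ when $|v|\le2\epsilon$.

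Put $y=1-v=e^{-\xi/k}$, so that $|y|<2^{1/k}$ and $|\arg y|<\pi/(2k)$. If $|v|>2\epsilon$ and $k$ is large, then $y$ lies in any prescribed neighbourhood of $[0,1-\epsilon]$. There
$$\frac m{\Theta'}=\sum_{i=0}^{m-1}(1-y)^{-i}=m+y\,q(y),$$
where $q$ is holomorphic on $\mathbb D$ and positive on $[0,1)$. Choose the neighbourhood so that $|\arg q|<\pi/4$ on it. For $k\ge2$ we get $\Re(yq)\ge0$, and hence $|\Theta'|\le1$. ∎

*Proof of Theorem 5.2.* We verify the hypothesis of Lemma 5.1. For $\xi\in\Delta$ put
$$\xi_+=\max(\Re\xi,0),\qquad\zeta_+=k\lambda\,\Theta(\xi_+/k).$$
Lemma 5.2 gives $0\le\zeta_+\le\lambda\xi_+$. The segment $I=[\xi_+,\xi]$ lies in $\Delta$ and has length less than $\pi/2$. Along $I$ we therefore have
$$|\zeta-\zeta_+|<r\max_I|\Theta'(\cdot/k)|\le r\tag{11}$$
(the first inequality being needed only when $I$ is not a point). Also $u=u_\Lambda(v)$ is a continuous $m$-th root of $\zeta$ along $I$, starting from $\zeta_+^{1/m}\ge0$.

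*Case 1: $\zeta_+>T+r$.* By (11) the image of $I$ lies in $\Sigma$. So $u$ is the principal root of $\zeta$, and $u\in U$. Here $\xi_+=\Re\xi$, and
$$|g(\eta)|=|v|^{m-1}|\tilde f(\zeta)|\le Ae^{B(\zeta_++r)}\le Ae^{Br}|1-\eta|^{-\beta}.$$

*Case 2: $\zeta_+\le T+r$.* Then $\Theta(\xi_+/k)\le(T+r)/(k\lambda)$. Since $\Theta$ is an increasing homeomorphism of $\mathbb R^+$, the segment $I/k$ tends to $0$ uniformly as $k\to\infty$. As $\Theta'(0)=0$, (11) shows that $|\zeta-\zeta_+|\le\epsilon_k$ along $I$, where $\epsilon_k\to0$ does not depend on $\xi$.

If $\zeta_+\ge2\epsilon_k$, then $u$ is the principal root and $|u-\zeta_+^{1/m}|\le\epsilon_k^{1/m}$. Otherwise $|u|\le(3\epsilon_k)^{1/m}$. So, for large $k$, the point $u$ lies in a fixed compact neighbourhood of $[0,(T+r)^{1/m}]$ contained in $U$. Since $v/u$ is bounded, $g=(v/u)^{m-1}F(u)$ is bounded in this case.

Thus $u$ maps the whole $\eta$-disc into $U$, and $g$ is holomorphic on $\mathbb D$. Because $|1-\eta|<2$, the two cases together give $|g|\le M|1-\eta|^{-\beta}$. Lemma 5.1 now gives the error $O(N^{\beta-x})$.

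Finally, the series of Proposition 4.1, read as series in $z^{-1/m}$, satisfy (H) with $U=\{|\Im u^m|<r\}$. The test function used there has $a_p=0$ for $p\le mn$. Taking $n=\lceil N/m\rceil$ in (8) proves optimality. ∎

The optimal order therefore depends only on the width and the growth rate at infinity, on the sheet of integration. The price is the factor $m^{kx}$ in Lemma 5.1, which can be large.

### 5.3. Example 1

The formal solution studied in [4, §4.3] has $m=3$. Its Borel transform extends, with at most exponential growth, to the universal cover of $\mathbb C\setminus\{0,-2\}$ [4, Proposition 4.2]. The singularity at $-2$ restricts the method of [4] to $\lambda<2/\ln2$. Hypothesis (H) holds for every $r$, so Theorem 5.2 reaches every value of $\lambda$.

### 5.4. Example 2

Take $\tilde f(\zeta)=(1+\zeta^{1/2})^{1/2}$, the divergent example of [4, §5.3]. Here $m=2$, and $F(u)=u(1+u)^{1/2}$ is holomorphic off $(-\infty,-1]$. We check directly that $k=2$ and $\Lambda=5$ are admissible.

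If $u$ is real, then $1-v^2=e^{-u^2/5}\in(0,1]$. So $v$ is real, with the same sign as $u$. Since $v=1-(1-\eta)^{1/2}$, we have $v>1-\sqrt2$. A negative value of $u$ therefore satisfies
$$u^2<-5\ln\big(1-(\sqrt2-1)^2\big)<0.95 .$$
The cut is avoided, and $g$ is holomorphic on $\mathbb D$.

Moreover $|g|\le(1+|u|)^{1/2}$. Since $|1+v|\ge2-\sqrt2$, we have $|u|^2\le C(1+|\log(1-\eta)|)$. Lemma 5.1 thus applies with $\lambda=5/2$ and any $B>0$. For every $\epsilon>0$ and $\Re z>0$,
$$\mathrm s_0f(z)-Q_Nf(z)=O\big(N^{-\frac52\Re z+\epsilon}\big).$$

At $z=5$ the exponent is $-12.5+\epsilon$. The remedy in [4] is a rotation by $\pi/3$ with $\lambda=0.6$. For that choice Theorem 5.1 gives the exponent $-1.5+\epsilon$, consistent with the slow convergence reported there.
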